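\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator*{\osc}{osc}

\title{Mean field planning from a Dirac mass: a proof by two maximum principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cardaliaguet, Munoz and Porretta: the one-dimensional mean field planning problem with power coupling and a Dirac initial mass has a unique solution, which is asymptotically self-similar at the initial time. One family of explicit barriers for the specific volume gives both existence and convergence, with the optimal rate. A maximum principle for distribution functions gives uniqueness, for all exponents at once and without any hypothesis of self-similar behavior. The only external tool is the classical theory of uniformly elliptic equations.
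\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the planning problem
\begin{equation}\label{eq.planning}
\left\{\begin{array}{ll}
-u_t+\frac12u_x^2=m^\theta & \text{in } (0,T)\times\R,\\
m_t-(mu_x)_x=0 & \text{in } (0,T)\times\R,\\
m(0)=\delta_0,\quad m(T)=m_T, &
\end{array}\right.
\end{equation}
in which $\theta>0$, the whole population starts from the origin, and the target $m_T$ is a compactly supported probability density.

In the theory of mean field games \cite{LL}, $u$ is the value function of an agent who pays for speed and for congestion, and $m$ is the distribution of the agents. The same equations are the optimality conditions for the Benamou--Brenier problem \cite{BB} with an additional cost $\iint m^{\theta+1}/(\theta+1)$; see \cite{GMST,OPS}.

The elliptic character of the system in $\{m>0\}$ goes back to Lions \cite{Lions}. For regular, compactly supported marginals, Cardaliaguet, Munoz and Porretta \cite{CMP1} established well-posedness and studied the free boundary, whose optimal regularity was later obtained in \cite{Mun2}. They also found a self-similar solution issuing from $\delta_0$. Its density is $t^{-\alpha}\phi(t^{-\alpha}x)$, where
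\begin{equation}\label{eq.phi}
\alpha=\frac2{2+\theta},\qquad \phi(y)=\Big(\frac{\alpha(1-\alpha)}2\,(R_\alpha^2-y^2)\Big)_+^{1/\theta},
\end{equation}
and $R_\alpha$ is fixed by $\int\phi=1$. This profile governs the long time behavior \cite{Mun1}. The case $\theta=1$, $m_T=\delta_0$ was treated by Lions and Souganidis \cite{LS}.

The main theorem of \cite{CMP2} states that \eqref{eq.planning} has a unique solution which behaves like the self-similar one as $t\to0$. Its proof regularizes the Dirac mass and relies on the existence, free boundary and H\"older theory of \cite{CMP1}. Convergence is then obtained from the Lyapunov functional of \cite{Mun1}, with a separate argument for $\theta=2$. Uniqueness is proved three times, in different classes, for $\theta<2$, $\theta=2$ and $\theta>2$. Our purpose is to give a direct proof which needs none of this machinery and does not distinguish between values of $\theta$. We obtain the following statement, where solutions are understood as in \cite{CMP2} (see Definition \ref{def.sol}) and ${\bf d}_p$ is the $p$-Wasserstein distance.

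\begin{thm}\label{thm.main}
Let $\theta>0$. Let $m_T$ be a probability density supported in $[a,b]$, with $m_T^\theta\in C^{1,\sigma}(a,b)$ for some $\sigma>0$, and such that, for some $C_0>1$,
\begin{equation}\label{hyp}
C_0^{-1}\operatorname{dist}(x,\{a,b\})^{1/\theta}\le m_T(x)\le C_0\operatorname{dist}(x,\{a,b\})^{1/\theta},\qquad x\in[a,b].
\end{equation}
Then \eqref{eq.planning} has a solution $(u,m)$ with locally integrable flux:
\begin{equation}\label{flux}
mu_x\in L^1_{\rm loc}\big((0,T);L^1(\R)\big).
\end{equation}
Any other solution satisfying \eqref{flux} has the same density, and its value function differs from $u$ by a constant in $\{m>0\}$. The rescaled densities $\mu(t,\eta)=t^\alpha m(t,t^\alpha\eta)$ converge to $\phi$ uniformly as $t\to0^+$, and
\begin{equation}\label{rate}
\|\mu(t)^\theta-\phi^\theta\|_{L^\infty(\R)}+{\bf d}_\infty(\mu(t),\phi)\le Ct^{1-\alpha},\qquad 0<t<T.
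\end{equation}
\end{thm}

The precise form of \cite[Thm.~1.1]{CMP2} consists of Theorems 2.13, 3.1, 3.6 and 3.12 of that paper, and all four are recovered here. Indeed, each of the three uniqueness classes used there implies \eqref{flux}, and our solution belongs to the relevant class (Proposition \ref{prop.classes} and Remark \ref{rem.classes}). Moreover, \eqref{rate} improves both the weak-$*$ convergence of \cite{CMP2} and the rate $t^{1-2\alpha}$ in ${\bf d}_2$ obtained there for $\theta>2$.

The proof has two ingredients. The first is to solve for the specific volume $V=1/m$ as a function of time and of the mass variable $z\in(0,1)$, as is customary in gas dynamics. It satisfies
\[
V_{tt}=\tfrac{\theta}{\theta+1}\big(V^{-\theta-1}\big)_{zz}.
\]
If $Y$ is the quantile function of $\phi$, then $(t^\alpha+\kappa t)Y'(z)$ is a strict supersolution for $\kappa>0$ and a strict subsolution for $\kappa<0$. These barriers let us construct $V$ from uniformly elliptic Dirichlet problems. Since $t\ll t^\alpha$ near $0$, they also prove \eqref{rate}.

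The second ingredient replaces the usual uniqueness argument, which pairs $u^1-u^2$ with $m^1-m^2$ at $t=0$, where $u^i$ may be infinite. The Lasry--Lions integrand is the Jacobian of the map $(M^1-M^2,u^1-u^2)$, where $M^i$ is the distribution function of $m^i$. Its sign gives a maximum principle for $M^1-M^2$. After a small shift of one solution, the computation takes place in a compact subset of $(0,T)\times\R$, so the singularity plays no role.

Several ideas are borrowed. Bounds on the derivative of the flow by the maximum principle, the convexity of the free boundary, and intrinsic scaling all appear in \cite{CMP1,CMP2}. Computing the acceleration of the free boundary by averaging is described in \cite{Mun2}. The extension of $u$ along tangent lines comes from \cite[Prop.~6.2]{Mun1} and \cite[Lem.~2.9]{CMP2}; we write it as an envelope. The distribution function is used as an unknown in \cite{BFG,CMP1}. Comparing shifted distribution functions is modeled on V\'azquez's shifting comparison for the porous medium equation \cite{Vaz}, and deducing a maximum principle from the sign of a Jacobian is a classical device. What we add is the barrier $t^\alpha+\kappa t$, the direct construction based on it, and the localized form of the Lasry--Lions argument.

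In Section \ref{sec.exists} we construct the specific volume and the flow (Subsection \ref{sub.flow}), then the value function (Subsection \ref{sub.u}), and conclude that a solution exists (Proposition \ref{prop.exists}). Section \ref{sec.local} contains the convergence result (Theorem \ref{thm.conv}), the comparison with the classes of \cite{CMP2}, and the uniqueness result (Theorem \ref{thm.unique}), whose proof can be read independently. Theorem \ref{thm.main} is the combination of Proposition \ref{prop.exists} with these two theorems.

\section{Construction of a solution}\label{sec.exists}

From now on $m_T$ is as in Theorem \ref{thm.main}. Constants $C$ depend only on $\theta$, $T$ and $m_T$, and $C_\delta$ may also depend on $\delta\in(0,T)$. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. We will often use that $\alpha(\theta+1)=2-\alpha$.

Let $Y:[0,1]\to[-R_\alpha,R_\alpha]$ and $X_T:[0,1]\to[a,b]$ be the inverses of the distribution functions of $\phi$ and $m_T$. Then $Y'=1/\phi(Y)$ is smooth and $X_T'=1/m_T(X_T)$ is $C^1$ in $(0,1)$. By \eqref{hyp}, the distribution function $F$ of $m_T$ satisfies $\min\{F,1-F\}\asymp\operatorname{dist}(\cdot,\{a,b\})^{1+1/\theta}\asymp m_T^{\theta+1}$ in $[a,b]$. The same reasoning applies to $\phi$, so
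\begin{equation}\label{eq.Y}
X_T'\asymp Y'\asymp d^{-1/(\theta+1)},\qquad\text{where } d(z):=\min\{z,1-z\}.
\end{equation}

\subsection{Estimates on the specific volume and the flow}\label{sub.flow}

Set $P(s)=\frac\theta{\theta+1}s^{-\theta-1}$ and $A(s)=-P'(s)>0$ for $s>0$, and
\[
\cL V:=V_{tt}-P(V)_{zz}=V_{tt}+(A(V)V_z)_z .
\]
We use the following classical facts from \cite[Chapters 6 and 8]{GT}. The first three concern $H^1$ solutions of $\operatorname{div}({\bf A}\nabla w)=0$ in a rectangle, with ${\bf A}$ bounded, measurable and uniformly elliptic.
\begin{itemize}
\item[(E1)] The Dirichlet problem with Lipschitz data has a unique solution, which lies between the extrema of the data \cite[Thms.~8.1, 8.3]{GT}.
\item[(E2)] A bounded solution is H\"older continuous in the interior, and up to any open part of the boundary on which its values are Lipschitz. The local estimates depend only on the geometry, the ellipticity constants, $\sup|w|$ and that Lipschitz constant \cite[Thms.~8.24, 8.29]{GT}.
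\item[(E3)] If ${\bf A}\in C^{j,\beta}$, with $j\ge0$ and $0<\beta<1$, then $w$ is locally $C^{j+1,\beta}$, with the corresponding interior estimates (Schauder theory).
\item[(E4)] A $C^{2,\beta}$ solution of a homogeneous, linear, uniformly elliptic equation in non-divergence form, with coefficients bounded in $C^\beta$, satisfies $|\nabla w|\le C\sup|w|$ on interior subsets \cite[Thm.~6.2]{GT}.
\end{itemize}

\begin{lem}\label{lem.ell}
Let $Q$ be an open rectangle.
\begin{itemize}
\item[(i)] A solution $V\in H^1_{\rm loc}(Q)$ of $\cL V=0$ with $\Lambda^{-1}\le V\le\Lambda$ is smooth. Its $C^j$ norm on a compact set $K\subset Q$ is bounded in terms of $\theta,\Lambda,j,K,Q$.
\item[(ii)] For every positive $B\in C^1(\overline Q)$, the equation $\cL V=0$ has a positive solution $V\in H^1(Q)\cap C(\overline Q)\cap C^\infty(Q)$ with $V=B$ on $\partial Q$.
\end{itemize}
\end{lem}

\begin{proof}
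For (i), apply (E2) and then (E3) repeatedly, with ${\bf A}=\operatorname{diag}(1,A(V))$. For (ii), consider the closed convex set $\{w\in L^2(Q):\min B\le w\le\max B\}$. Map $w$ to the solution of $V_{tt}+(A(w)V_z)_z=0$ with boundary values $B$. By (E1) this map preserves the set. Its range is bounded in $H^1$, and it is continuous in $L^2$ by uniqueness for the linear problem. Schauder's theorem gives a fixed point, which is regular by (E2) and (i).
\end{proof}

We now introduce the barriers. From $P(Y')=\frac\theta{\theta+1}\phi(Y)^{\theta+1}$ and \eqref{eq.phi} we get $P(Y')'=(\phi^\theta)'(Y)=-\alpha(1-\alpha)Y$. Hence, for $\kappa\in\R$ and wherever $t^\alpha+\kappa t>0$,
\begin{equation}\label{eq.barrier}
\cL\big[(t^\alpha+\kappa t)Y'\big]=\alpha(1-\alpha)\Big((t^\alpha+\kappa t)^{-\theta-1}-(t^\alpha)^{-\theta-1}\Big)Y'.
\end{equation}
The right-hand side has the sign of $-\kappa$. In particular, $\bar V:=t^\alpha Y'$ solves $\cL\bar V=0$.

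\begin{prop}\label{prop.V}
There is $V\in C((0,T]\times(0,1))$, smooth for $t<T$, such that $\cL V=0$, $V(T,\cdot)=X_T'$, and
\begin{equation}\label{eq.V}
V\asymp t^\alpha Y',\qquad |V-t^\alpha Y'|\le CtY'.
\end{equation}
\end{prop}

\begin{proof}
Define $k\in C^1(0,1)$ by $X_T'=(T^\alpha+Tk)Y'$, and let $k_-=\min\{0,\inf k\}$ and $k_+=\max\{0,\sup k\}$. By \eqref{eq.Y} these numbers are finite, and $c:=1+k_-T^{1-\alpha}>0$. Thus $t^\alpha+k_-t\ge ct^\alpha$ on $(0,T]$. For large $n$, let $V_n$ be given by Lemma \ref{lem.ell}(ii) with
\[
Q_n=(1/n,T)\times(1/n,1-1/n),\qquad B=(t^\alpha+k(z)t)Y'(z).
\]
We claim that
\begin{equation}\label{eq.trap}
(t^\alpha+k_-t)Y'\le V_n\le(t^\alpha+k_+t)Y'\qquad\text{in }Q_n.
\end{equation}
The function $(V_n/Y'-t^\alpha)/t$ equals $k$ on $\partial Q_n$. Suppose that its maximum $\kappa$ exceeds $k_+$. Then $W=(t^\alpha+\kappa t)Y'$ touches $V_n$ from above at an interior point. Since $P$ is decreasing, $P(W)$ touches $P(V_n)$ from below at the same point. There, $W_{tt}\ge(V_n)_{tt}$ and $P(W)_{zz}\le P(V_n)_{zz}$, so $\cL W\ge\cL V_n=0$. This contradicts \eqref{eq.barrier}, because $\kappa>0$. A minimum $\kappa<k_-$ is excluded by the reverse inequalities; note that $W$ is positive near the contact point, where it equals $V_n$.

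By \eqref{eq.trap}, the $V_n$ lie between positive constants independent of $n$ on each compact subset of $(0,T]\times(0,1)$. Since $V_n(T,\cdot)=X_T'$, they are equicontinuous on such sets by (E2). By Lemma \ref{lem.ell}(i), their derivatives are locally bounded for $t<T$. A subsequence therefore converges to a solution $V$ which satisfies \eqref{eq.trap}, and hence \eqref{eq.V}.
\end{proof}

The next estimate will give the continuity of the velocity up to the free boundary.

\begin{lem}\label{lem.Dt}
Let $D=V-\bar V$ and $q=\frac{\theta+2}{2\theta+2}<1$. Then $|D_t|\le C_\delta\,d^{-q}$ in $(0,T-\delta]\times(0,1)$.
\end{lem}

\begin{proof}
Fix $(t_0,z_0)$ in this set. With $d_0=d(z_0)$ and $\vep=\delta/(2T)$, let
\[
\lambda=t_0^\alpha d_0^{-1/(\theta+1)},\qquad h=\vep d_0,\qquad r=h\lambda^{1/\alpha}=\vep t_0d_0^{1-q}.
\]
Then $h\le d_0/2$ and $r\le\frac12\min\{t_0,\delta\}$. Since $r^2=h^2\lambda^{\theta+2}$, the functions
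\[
V^1(\tau,\zeta)=\lambda^{-1}V(t_0+r\tau,z_0+h\zeta),\qquad V^0(\tau,\zeta)=\lambda^{-1}\bar V(t_0+r\tau,z_0+h\zeta)
\]
solve $\cL V^i=0$ in $(-1,1)^2$. By \eqref{eq.Y} and \eqref{eq.V}, $V^i\asymp1$, and $w=V^1-V^0$ satisfies $|w|\le Ct_0^{1-\alpha}$. Subtracting the equations gives
\[
w_{\tau\tau}+(gw)_{\zeta\zeta}=0,\qquad g=\int_0^1A(V^0+\nu w)\,d\nu\asymp1.
\]
By Lemma \ref{lem.ell}(i), $\|g\|_{C^3([-1/2,1/2]^2)}\le C$, so (E4) yields $|w_\tau(0,0)|\le Ct_0^{1-\alpha}$. As $1+\frac1{\theta+1}=2q$, we conclude that
\[
|D_t(t_0,z_0)|\le C\lambda r^{-1}t_0^{1-\alpha}=C\vep^{-1}d_0^{-q}.\qedhere
\]
\end{proof}

We recover the flow by integrating $V$ in $z$, in such a way that the center of mass moves at constant speed. With $\bar x=\int_\R xm_T\,dx$, set
\begin{equation}\label{eq.X}
X(t,z)=t^\alpha Y(z)+H(t,z),\qquad H(t,z)=\frac tT\,\bar x+\int_0^1\big(\zeta-{\bf 1}_{\{\zeta>z\}}\big)D(t,\zeta)\,d\zeta.
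\end{equation}
Then $X_z=V$ and $\int_0^1X(t,z)\,dz=t\bar x/T$. In particular $X(T,\cdot)=X_T$, since the two functions have the same derivative and the same mean. The functions $Y'$ and $d^{-q}$ are integrable, so \eqref{eq.V} and Lemma \ref{lem.Dt} give
\begin{equation}\label{eq.H}
|H|\le Ct\quad\text{for }t\le T,\qquad |H_t|\le C_\delta\quad\text{for }t\le T-\delta.
\end{equation}
By dominated convergence, $X_t$ is continuous in $(0,T)\times[0,1]$, and $X$ is continuous in $[0,T]\times[0,1]$ with $X(0,\cdot)=0$. We denote the extreme trajectories by $\gamma_L=X(\cdot,0)$ and $\gamma_R=X(\cdot,1)$.

\begin{lem}\label{lem.euler}
The flow $X$ is smooth in $(0,T)\times(0,1)$, where $X_{tt}=P(V)_z$. Moreover, $\gamma_L,\gamma_R\in W^{2,\infty}_{\rm loc}((0,T])$, and
\begin{equation}\label{eq.gamma}
\ddot\gamma_L\asymp-\ddot\gamma_R\asymp t^{\alpha-2}\quad\text{a.e.},\qquad|\dot\gamma_L|+|\dot\gamma_R|\le Ct^{\alpha-1}.
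\end{equation}
\end{lem}

\begin{proof}
For $\chi\in C_c^\infty(0,T)$, let $G(z)=\int\ddot\chi X\,dt$ and $J(z)=\int\chi P(V)\,dt$. Since $\cL V=0$, the function $G-J'$ is constant. By \eqref{eq.Y} and \eqref{eq.V},
\begin{equation}\label{eq.P}
P(V)\asymp t^{\alpha-2}d(z),
\end{equation}
so $J(0^+)=J(1^-)=0$. Also $\int_0^1G=0$, because $\int_0^1X\,dz$ is linear in $t$. Thus $G=J'$, that is, $X_{tt}=P(V)_z$ in the sense of distributions. As $X_z$ and $X_{tt}$ are smooth, so is $X$.

Since $G$ is continuous at $0$, we also have
\[
\int\ddot\chi\,\gamma_L\,dt=G(0)=\lim_{z\to0}\frac{J(z)}z .
\]
For $\chi\ge0$, this is comparable to $\int\chi t^{\alpha-2}dt$ by \eqref{eq.P}. Hence $\ddot\gamma_L\asymp t^{\alpha-2}$, and integration from $T/2$ gives the bound on $\dot\gamma_L$. The argument for $\gamma_R$ is symmetric.
\end{proof}

\subsection{The value function}\label{sub.u}

Let $\Omega=\{(t,x):0<t<T,\ \gamma_L(t)<x<\gamma_R(t)\}$, and let $\overline\Omega$ be its closure relative to $(0,T)\times\R$. The map $(t,z)\mapsto(t,X(t,z))$ is a homeomorphism from $(0,T)\times[0,1]$ onto $\overline\Omega$, and a diffeomorphism between the interiors. Define $m$ and $v$ by
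\[
m(t,X(t,z))=\frac1{V(t,z)},\qquad v(t,X(t,z))=X_t(t,z),\qquad m=0\ \text{ outside }\Omega.
\]
Both functions are smooth in $\Omega$, and $v$ is continuous in $\overline\Omega$. Since $1/V\asymp t^{-\alpha}d^{1/(\theta+1)}$, the density $m$ is continuous in $(0,T)\times\R$.

In these variables $\partial_z=m^{-1}\partial_x$ and $P(V)=\frac\theta{\theta+1}m^{\theta+1}$. The equation $X_{tt}=P(V)_z$ therefore reads $v_t+vv_x=(m^\theta)_x$. As $\Omega$ is simply connected, there is $u\in C^\infty(\Omega)$ with
\begin{equation}\label{eq.u}
u_x=-v,\qquad u_t=\tfrac12v^2-m^\theta .
\end{equation}
Thus $u$ solves the Hamilton--Jacobi equation in $\Omega$. Its gradient extends continuously to $\overline\Omega$, and so does $u$, by integration in $x$ from the curve $X(\cdot,1/2)$. Along the trajectories,
\begin{equation}\label{eq.along}
\frac d{dt}u(t,X(t,z))=-\tfrac12X_t(t,z)^2-m(t,X(t,z))^\theta .
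\end{equation}
This also holds for $z=0,1$, by passing to the limit in the integrated identity.

\begin{lem}\label{lem.ext}
The function $u$ has an extension in $C^1((0,T)\times\R)$ which, outside $\Omega$, satisfies $u_t=\frac12u_x^2$ and $|u_x|\le Ct^{\alpha-1}$.
\end{lem}

\begin{proof}
By symmetry we only consider the region $x\le\gamma(t)$, where $\gamma=\gamma_L$. Let $U(s)=u(s,\gamma(s))$. By \eqref{eq.along}, $\dot U=-\frac12\dot\gamma^2$, so $U$ extends to a function in $C^1((0,T])$. The affine functions
\[
\ell_s(t,x)=U(s)-\dot\gamma(s)(x-\gamma(s))+\tfrac12\dot\gamma(s)^2(t-s)
\]
solve $\ell_t=\frac12\ell_x^2$. By \eqref{eq.u}, $\ell_s$ has the same value and gradient as $u$ at $(s,\gamma(s))$. We define
\[
u(t,x)=\max_{t\le s\le T}\ell_s(t,x)\qquad\text{for }x\le\gamma(t).
\]
For fixed $(t,x)$, the function $s\mapsto\ell_s(t,x)$ is Lipschitz on $[t,T]$, and almost everywhere
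\[
\partial_s\ell_s(t,x)=\ddot\gamma(s)e(s),\qquad e(s):=\gamma(s)+\dot\gamma(s)(t-s)-x.
\]
Here $\ddot\gamma>0$ and $e(t)=\gamma(t)-x\ge0$, and $e$ is strictly decreasing because $\dot e=(t-s)\ddot\gamma$. The maximum is therefore attained at a single point $s(t,x)$, which equals $t$ if and only if $x=\gamma(t)$. Being unique, the maximizer depends continuously on $(t,x)$.

Let $p$ be a point of $\{x<\gamma(t)\}$ and let $p'$ be close to $p$. Then $s(p)$ is admissible for $p'$ and $s(p')$ is admissible for $p$, so
\[
\nabla\ell_{s(p)}\cdot(p'-p)\le u(p')-u(p)\le\nabla\ell_{s(p')}\cdot(p'-p).
\]
Hence $u$ is $C^1$ in this region, with $\nabla u(p)=\nabla\ell_{s(p)}$. It solves the equation, and $|u_x|=|\dot\gamma(s(p))|\le Ct^{\alpha-1}$ by \eqref{eq.gamma} and $s(p)\ge t$. Finally, $s(p)\to t$ as $p\to(t,\gamma(t))$. So $u$ and $\nabla u$ have the same limits from both sides of the $C^1$ curve $\gamma$, and $u$ is $C^1$ across it.
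\end{proof}

\subsection{Existence of a solution}

We use the notion of solution of \cite[Def.~2.11]{CMP2}. The space $\cP(\R)$ of probability measures carries the weak topology.

\begin{defn}\label{def.sol}
A solution of \eqref{eq.planning} is a pair with $u\in C^1((0,T)\times\R)$ and $m\in C([0,T];\cP(\R))\cap C((0,T)\times\R)$, for which the first equation holds pointwise, the second holds in the sense of distributions, and $m$ takes the prescribed values at $t=0$ and $t=T$.
\end{defn}

\begin{prop}\label{prop.exists}
The pair $(u,m)$ constructed above solves \eqref{eq.planning} and satisfies \eqref{flux}. Moreover, $\{m>0\}=\Omega$ in $(0,T)\times\R$, and
\begin{equation}\label{eq.bounds}
|\gamma_L|+|\gamma_R|\le Ct^\alpha,\qquad m\le Ct^{-\alpha},\qquad|u_x|\le C_\delta t^{\alpha-1}\ \text{ in }(0,T-\delta]\times\R.
\end{equation}
\end{prop}

\begin{proof}
The Hamilton--Jacobi equation holds by \eqref{eq.u} and Lemma \ref{lem.ext}. Since $X_z=V$, the measure $m(t)$ is the image of the Lebesgue measure on $(0,1)$ under $X(t,\cdot)$. The continuity of $X$ then gives $m\in C([0,T];\cP(\R))$, with $m(0)=\delta_0$ and $m(T)=m_T$. For $\psi\in C_c^\infty((0,T)\times\R)$,
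\[
\iint(\psi_t-u_x\psi_x)\,m\,dx\,dt=\int_0^1\!\!\int_0^T\frac d{dt}\psi(t,X(t,z))\,dt\,dz=0,
\]
which is the continuity equation. The bounds \eqref{eq.bounds} follow from \eqref{eq.V}, \eqref{eq.H} and Lemma \ref{lem.ext}, and they imply \eqref{flux}.
\end{proof}

\section{Behavior near the singularity and uniqueness}\label{sec.local}

In the first two subsections, $(u,m)$ is the solution of Proposition \ref{prop.exists}.

\subsection{Convergence to the self-similar profile}

The convergence is already contained in the barriers.

\begin{thm}\label{thm.conv}
The rescaled density $\mu(t,\eta)=t^\alpha m(t,t^\alpha\eta)$ satisfies \eqref{rate}. In particular, as $t\to0^+$, $\mu(t)\to\phi$ uniformly and in ${\bf d}_p$ for every $p\in[1,\infty]$.
\end{thm}

\begin{proof}
The measures $\mu(t)$ and $\phi$ are the images of the Lebesgue measure on $(0,1)$ under $t^{-\alpha}X(t,\cdot)$ and $Y$. By \eqref{eq.H},
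\[
|t^{-\alpha}X(t,z)-Y(z)|\le Ct^{1-\alpha},
\]
which is the bound on ${\bf d}_\infty$. At a point $\eta=t^{-\alpha}X(t,z)$ we have $\mu(t,\eta)=\phi(Y(z))\,\bar V/V$. By \eqref{eq.V}, $\bar V/V\asymp1$ and $|\bar V/V-1|\le Ct^{1-\alpha}$. Since $\phi^\theta$ is Lipschitz on $\R$,
\[
|\mu(t,\eta)^\theta-\phi(\eta)^\theta|\le\phi(Y(z))^\theta\,\big|(\bar V/V)^\theta-1\big|+|\phi(Y(z))^\theta-\phi(\eta)^\theta|\le Ct^{1-\alpha}.
\]
At any other point, $\mu(t,\eta)=0$ and $|\eta|\ge R_\alpha-Ct^{1-\alpha}$, so $\phi(\eta)^\theta\le Ct^{1-\alpha}$.
\end{proof}

The exponent $1-\alpha$ cannot be improved in general. Indeed, $\mu(t)$ has mean $t^{1-\alpha}\bar x/T$, so ${\bf d}_1(\mu(t),\phi)\ge t^{1-\alpha}|\bar x|/T$.

\subsection{Further estimates in the self-similar scale}

The next result is not needed for Theorem \ref{thm.main}. Together with \eqref{eq.bounds} and Theorem \ref{thm.conv}, it shows that $(u,m)$ meets every condition imposed on solutions in \cite[Thms.~2.13, 3.6, 3.12]{CMP2}.

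\begin{prop}\label{prop.classes}
For every $\theta>0$, the following hold.
\begin{itemize}
\item[(i)] We have $\int m(t)^{\theta+1}dx\le Ct^{-\alpha\theta}$, $\int x^2m(t)\,dx\le C$, and $\int mu_x^2\,dx\in L^1_{\rm loc}(0,T)$. Moreover, $\int_{\gamma_L(t)}^{\gamma_R(t)}m(t)^{1-\theta}dx\le Ct^{2-2\alpha}$.
\item[(ii)] The function $u/(1+|x|)$ is bounded in $[\delta,T)\times\R$ for each $\delta>0$, and in $(0,T)\times\R$ if $\theta<2$. For each $\rho>0$, $\osc_{|x|\le\rho t^\alpha}u(t,x)\le C_\rho t^{2\alpha-1}$.
\item[(iii)] We have
\[
\Big|\int_\R\Big(u(t,x)+\frac{\alpha x^2}{2t}\Big)\big(m(t,x)-t^{-\alpha}\phi(t^{-\alpha}x)\big)dx\Big|\le Ct,\qquad 0<t<T.
\]
In particular, this integral is $O(t^{1-2\alpha})$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The first three assertions follow from \eqref{eq.bounds}. The last integral equals $\int_0^1V^\theta dz$, which is at most $Ct^{\alpha\theta}\int_0^1d^{-\theta/(\theta+1)}dz$, and $\alpha\theta=2-2\alpha$.

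(ii) Note that $u(T/2,\cdot)$ is Lipschitz. For $t\ge T/2$ we have $u_t\ge-m^\theta\ge-C$, so $u\ge-C(1+|x|)$. For the same times, $u\le C$ in $\overline\Omega$ by \eqref{eq.along}, and hence $u\le C(1+|x|)$ everywhere by Lemma \ref{lem.ext}. For $t\le T/2$, the equation and \eqref{eq.bounds} give $|u_t|\le Ct^{2\alpha-2}$, which is integrable at $0$ when $\theta<2$. This proves the bounds on $u/(1+|x|)$. The oscillation estimate follows from them for $t\ge T/2$, and from \eqref{eq.bounds} for $t\le T/2$.

(iii) By (ii), we may assume that $t\le T/2$. With $\omega=u+\alpha x^2/(2t)$, the integral equals
\[
\int_0^1\big[\omega(t,X(t,z))-\omega(t,t^\alpha Y(z))\big]dz,
\]
and the two arguments of $\omega$ differ by at most $Ct$. By \eqref{eq.H}, $\omega_x(t,X)=\alpha H/t-H_t$ is bounded. The integrand is thus $O(t)$ whenever $t^\alpha Y(z)\in[\gamma_L(t),\gamma_R(t)]$. The remaining values of $z$ satisfy $|Y(z)|\ge R_\alpha-Ct^{1-\alpha}$, so they form a set of measure $O(t^{1-\alpha})$. For those, the integrand is $O(t^\alpha)$, because $|\omega_x|\le Ct^{\alpha-1}$ when $|x|\le Ct^\alpha$. Both contributions are $O(t)$.
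\end{proof}

\subsection{Uniqueness for every $\theta>0$}

In this subsection the initial and terminal measures are arbitrary.

\begin{thm}\label{thm.unique}
Let $(u^1,m^1)$ and $(u^2,m^2)$ be solutions in the sense of Definition \ref{def.sol}, with the same initial and terminal values in $\cP(\R)$, and assume that both satisfy \eqref{flux}. Then $m^1=m^2$, and $\nabla u^1=\nabla u^2$ in $\{m^1>0\}$.
\end{thm}

\begin{proof}
Let $M^i(t,x)=\int_{-\infty}^xm^i(t,y)\,dy$. This function is continuous in $(0,T)\times\R$, because $m^i(t)$ is weakly continuous and has no atoms. Given $\chi\in C_c^\infty(0,T)$ and $\xi\in C_c^\infty(\R)$, we test the continuity equation with $\chi(t)\int_x^\infty\xi$. This is allowed by \eqref{flux}, after a cutoff in $x$, and it gives $\iint\dot\chi\,\xi M^i=-\iint\chi\,\xi\,m^iu^i_x$. Therefore
\begin{equation}\label{eq.M}
M^i_x=m^i,\qquad M^i_t=m^iu^i_x .
\end{equation}
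Both right-hand sides are continuous, so $M^i\in C^1((0,T)\times\R)$.

Fix $\vep,\kappa>0$. Let $(\tilde u,\tilde m,\tilde M)(t,x)=(u^2,m^2,M^2)(t,x+\vep)$, which solves the same equations, and set
\[
N=M^1-\tilde M,\qquad w=u^1-\tilde u.
\]
We claim that $\{N\ge\kappa\}$ is a compact subset of $(0,T)\times\R$. The measures $m^i(t)$, $t\in[0,T]$, form a compact, hence tight, family. So $N\to0$ as $|x|\to\infty$, uniformly in $t$. Suppose next that $(t_n,x_n)\to(t_*,x_*)$ with $t_*\in\{0,T\}$, and let $m_*$ be the common value of $m^1$ and $m^2$ at time $t_*$. By weak convergence,
\[
\limsup_nM^1(t_n,x_n)\le m_*\big((-\infty,x_*+\tfrac\vep3]\big)\le m_*\big((-\infty,x_*+\tfrac{2\vep}3)\big)\le\liminf_nM^2(t_n,x_n+\vep).
\]
Thus $\limsup_nN(t_n,x_n)\le0$, and the claim follows.

The function $\psi=(N-\kappa)_+^2$ therefore belongs to $C^1_c((0,T)\times\R)$. We have
\[
\iint(\psi_tw_x-\psi_xw_t)\,dx\,dt=0,
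\]
by integration by parts when $w$ is smooth, and by mollification when $w$ is only $C^1$. On the other hand, \eqref{eq.M} and the two Hamilton--Jacobi equations give
\begin{align*}
N_tw_x-N_xw_t&=(m^1u^1_x-\tilde m\tilde u_x)\,w_x-(m^1-\tilde m)\Big(\tfrac12(u^1_x+\tilde u_x)\,w_x-(m^1)^\theta+\tilde m^\theta\Big)\\
&=\tfrac12(m^1+\tilde m)\,w_x^2+(m^1-\tilde m)\big((m^1)^\theta-\tilde m^\theta\big).
\end{align*}
Consequently,
\[
\iint(N-\kappa)_+\Big[\tfrac12(m^1+\tilde m)\,w_x^2+(m^1-\tilde m)\big((m^1)^\theta-\tilde m^\theta\big)\Big]dx\,dt=0.
\]
Both terms are nonnegative, so $N_x=m^1-\tilde m=0$ in $\{N>\kappa\}$. This means that $\psi_x\equiv0$. Since $\psi$ has compact support, it vanishes, that is, $M^1(t,x)\le M^2(t,x+\vep)+\kappa$.

Letting $\vep,\kappa\to0$ and exchanging the two solutions, we obtain $M^1=M^2$. By \eqref{eq.M}, $m^1=m^2$, and $u^1_x=u^2_x$ in $\{m^1>0\}$. The Hamilton--Jacobi equation then gives $u^1_t=u^2_t$ in that set.
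\end{proof}

For the solution of Proposition \ref{prop.exists}, the set $\{m>0\}=\Omega$ is connected, so $u$ is determined there up to a constant. This completes the proof of Theorem \ref{thm.main}.

\begin{rem}\label{rem.classes}
For $\theta\le2$, the uniqueness classes of \cite{CMP2} require $\int mu_x^2\,dx\in L^1_{\rm loc}(0,T)$, which implies \eqref{flux} by the Cauchy--Schwarz inequality. For $\theta>2$, they require $m(t)$ to be supported in $\{|x|\le Ct^\alpha\}$, which implies \eqref{flux} because $mu_x$ is continuous. Theorem \ref{thm.unique} thus contains the three uniqueness statements of \cite{CMP2}. It also applies without change when the target is a second Dirac mass.
\end{rem}

\end{document}
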